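\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\DD}{\textsc{Disk Dispersal}\xspace}

\title{Tight Kernelization for Spreading Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \DD, the overlaps in a family of unit disks have to be removed by moving at most $k$ disks, each by distance at most $d$. Fomin, Golovach, Inamdar, Saurabh, and Zehavi (ESA 2023) showed that all but $\Oh((d+1)^2k^3)$ disks can be discarded in polynomial time. We improve this bound and determine how far it can be improved. In polynomial time we save a further factor of $\log k/\log((2d+2)\log k)$. A Turing kernel saves a full factor of $k$: it finds an equivalent subfamily of $\Oh((d+1)^2k^2)$ disks, which is optimal. In contrast, ordinary kernels cannot save a factor of $k^\epsilon$ unless $\mathrm{coNP}\subseteq\mathrm{NP/poly}$, whether $d$ is a large constant or grows polynomially with $k$. Finally, we prove that the problem is W[1]-hard parameterized by $k$, which answers the question left open by Fomin et al.
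\end{abstract}

\section{Introduction}

Suppose that some objects in the plane, such as labels on a map or wireless sensors, lie too close together. We would like to separate them while leaving most objects in place and moving none of them far. Fomin, Golovach, Inamdar, Saurabh, and Zehavi~\cite{FGISZ} modeled this task as follows.

\begin{center}
\fbox{\parbox{0.93\textwidth}{\DD\\[2pt]
\emph{Input:} A family $\cS$ of open unit disks, an integer $k\ge0$, and a real $d\ge0$.\\
\emph{Task:} Decide whether the disks can be made pairwise disjoint by translating at most $k$ of them, each by a vector of length at most $d$.}}
\end{center}

When all disks may move, this is a case of the distant representatives problem of Fiala, Kratochv\'il, and Proskurowski~\cite{FKP}, and it is NP-hard for $d=2$. The main theorem of~\cite{FGISZ} is a \emph{partial kernel}: a polynomial-time algorithm that selects an equivalent subfamily of $\Oh((d+1)^2k^3)$ disks. The same paper rules out a kernel of size polynomial in $k$ alone. It also proves W[1]-hardness for the parameter $k$ when all moves are axis-parallel, and leaves the case of unrestricted moves open. Later work has considered scaling the disks~\cite{Scaling,DS} and minimizing the distance moved~\cite{HD}. We are not aware of an earlier improvement of the bound $\Oh((d+1)^2k^3)$, or of lower bounds on its exponents.

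\subsection{Our Results}

Our first result trades running time for kernel size. The case $\lambda=1$ gives the bound of~\cite{FGISZ}.

\begin{theorem}\label{thm:kernel}
Given $(\cS,k,d)$ and an integer $1\le\lambda\le k$, in time $((d+2)\lambda)^{\Oh(\lambda)}|\cS|^{\Oh(1)}$ one can either correctly reject the instance or find an equivalent instance $(\cS',k,d)$ with $\cS'\subseteq\cS$ and $|\cS'|=\Oh((d+1)^2k^3/\lambda)$. For $k\ge4$ and $\lambda=\lceil\log k/\log((2d+2)\log k)\rceil$, the running time is polynomial.
\end{theorem}

Thus we obtain $o((d+1)^2k^3)$ disks in polynomial time whenever $d\le k^{o(1)}$, and $\Oh(k^3\log\log k/\log k)$ disks for fixed $d$. With an oracle for small instances, the exponent of $k$ drops.

\begin{theorem}\label{thm:turing}
Every instance $(\cS,k,d)$ with $k\ge1$ is equivalent to an instance $(\cS',k,d)$ with $\cS'\subseteq\cS$ and $|\cS'|=\Oh((d+1)^2k^2)$. It can be found in polynomial time with non-adaptive oracle queries to instances of \DD with $\Oh((d+1)^2k^2)$ disks. For all $d\ge4$ and $k\ge1$, some instances require $|\cS'|=\Omega(d^2k^2)$.
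\end{theorem}

It is natural to ask for this quadratic bound without the oracle. Our main lower bound shows that it is out of reach, although the small subfamily always exists. A \emph{compression} is a polynomial-time many-one reduction to an arbitrary language.

\begin{theorem}\label{thm:lower}
There is a constant $d_0$ such that the following holds for every polynomially bounded function $d(\cdot)$ whose values are odd integers not smaller than $d_0$. Consider the instances with $d=d(k)$ and rational coordinates.
\begin{enumerate}
\item[(a)] Let $\epsilon>0$. Unless $\mathrm{coNP}\subseteq\mathrm{NP/poly}$, they have no compression to $\Oh(d^2k^{3-\epsilon})$ bits, even if each coordinate has at most $k^\epsilon$ bits, and no polynomial-time algorithm finds an equivalent subfamily of $\Oh(d^2k^{3-\epsilon})$ disks.
\item[(b)] Assume that, for some $\gamma>0$, the unsatisfiable formulas of length $s$ are not recognized by nondeterministic circuits of size $2^{\Oh(s^\gamma)}$. Then, for some constant $C$, neither a compression nor an equivalent subfamily of size $\Oh(d^2k^3/\log^Ck)$ can be computed in polynomial time.
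\end{enumerate}
\end{theorem}

In particular, the sizes $f(d)k^{3-\epsilon}$ and $d^{2-\epsilon}k^{\Oh(1)}$ are excluded, and so are sums such as $k^3+d^2k^2$. Under the assumption in (b), the optimal number of disks for a fixed odd $d\ge d_0$ is $k^3/\log^{\Theta(1)}k$.

The same geometric tools settle the open problem of~\cite{FGISZ}.

\begin{theorem}\label{thm:w1}
\DD is \textup{W[1]}-hard parameterized by $k$, even if $d$ is an integer and all coordinates are rational.
\end{theorem}

\paragraph{Organization.} Section~\ref{sec:prelim} fixes notation and lists the known results we use. Section~\ref{sec:upper} presents the two algorithms. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower} and the last claim of Theorem~\ref{thm:turing}. Section~\ref{sec:w1} proves Theorem~\ref{thm:w1}, and Section~\ref{sec:concl} states what remains open.

\section{Preliminaries}\label{sec:prelim}

The algorithms run on a real RAM with rounding, or on a Turing machine if the input is rational. The lower bounds concern Turing machines. Logarithms are binary, and $[n]=\{1,\dots,n\}$.

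\paragraph{Disks and Solutions.} We identify a disk with its center; distinct disks may share a center. A \emph{solution} of $X\subseteq\cS$ moves some disks of $X$, each by at most $d$, so that no two disks of $X$ overlap. We use the same letter for a solution and for the set of disks it moves, taken at their original positions. Let $\opt(X)$ be the minimum size of a solution, or $\infty$ if there is none. Solutions restrict to subfamilies. Hence $\opt$ is monotone, and it is superadditive on disjoint subfamilies. We write $B(p,r)$ for the family of disks of $\cS$ at distance at most $r$ from $p$.

\begin{proposition}[{\cite[Lemma 1 and the proof of Corollary 1]{FGISZ}}]\label{prop:source}
(a) A minimum solution of size at most $k$ moves only disks within distance $(d+2)k$ of a disk that overlaps another one.
(b) For $\lambda\ge1$, in time $((d+2)\lambda)^{\Oh(\lambda)}|X|^{\Oh(1)}$ one can decide whether $\opt(X)<\lambda$ and, if so, find the set of disks moved by a minimum solution.
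\end{proposition}

\paragraph{Statistical Distance.} The statistical distance of two distributions is the largest difference between the probabilities they assign to an event. It equals $1$ exactly when their supports are disjoint. The next two facts underlie Drucker's lower bounds for compression~\cite{Drucker}; we use them as stated by Dell~\cite{Dell}.

\begin{proposition}\label{prop:noise}
Let $F\colon\{0,1\}^T\to\{0,1\}^\ell$ and let $z$ be uniform. The statistical distance between $F(z)$ given $z_j=0$ and $F(z)$ given $z_j=1$, averaged over $j\in[T]$, is at most $\sqrt{2\ln2\cdot\ell/T}$.
\end{proposition}

\begin{proposition}\label{prop:sd}
There are nondeterministic circuits of polynomial size that, given two circuits sampling two distributions, accept if the statistical distance is $1$ and reject if it is at most $1/2$.
\end{proposition}

\section{Kernelization Algorithms for \DD}\label{sec:upper}

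The kernel of~\cite{FGISZ} keeps a ball of radius $\Oh((d+1)k)$ around each of $\Oh(k)$ overlapping disks, since each overlap could start a chain of $k$ displacements. However, these chains share one budget. We keep a large ball only where there is local evidence that many moves may be needed.

Let $k\ge1$ and $D=2d+2$. Both algorithms first compute a maximal set of disjoint overlapping pairs. If it has more than $k$ pairs, then any $k+1$ of them form a no-instance, which we output. Otherwise all but $2k$ disks form a packing, and comparing areas gives the following.

\begin{observation}\label{obs:area}
A union of balls of radii $r_1,r_2,\ldots\ge1$ contains at most $2k+4\sum_ir_i^2$ centers of $\cS$.
\end{observation}

Two disks are \emph{linked} if their distance is at most $D$. Disks that are not linked cannot overlap, however they are moved. The \emph{components} of a family are those of its graph of links.

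\begin{lemma}\label{lem:exchange}
Let $X\subseteq\cT\subseteq\cS$, let $M$ be a minimum solution of $\cT$, and let $M'$ be a solution of $X$. Let $C$ be a union of components of $M\cup M'$ such that every disk of $\cT$ within distance $D$ of $C$ belongs to $X$. Then $|M\cap C|\le|M'\cap C|$.
\end{lemma}

\begin{proof}
Place the disks of $C$ as $M'$ does and all others as $M$ does. Consider linked disks $p,p'\in\cT$. If neither is in $C$, both are placed as in $M$. If $p\in C$, then $p,p'\in X$, and either $p'\in C$ or $p'\notin M\cup M'$. So both are placed as in $M'$. We have obtained a solution of $\cT$ of size $|M|-|M\cap C|+|M'\cap C|$.
\end{proof}

A family $P\subseteq\cS$ is a \emph{core} if it meets every overlapping pair and contains every minimum solution of size at most $k$ of every subfamily of $\cS$.

\begin{lemma}\label{lem:core}
If $\cS'\subseteq\cS$ contains all disks within distance $D$ of a core, then $(\cS',k,d)$ is equivalent to $(\cS,k,d)$.
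\end{lemma}

\begin{proof}
One direction is monotonicity. For the other, let $M$ be a minimum solution of $\cS'$ with $|M|\le k$. A disk outside $\cS'$ overlaps no disk of $\cS$ and is linked to no disk of $M$. Hence $M$ is a solution of $\cS$.
\end{proof}

The next lemma is the usual Vitali covering argument. Let $\mu$ be a nonnegative, monotone, superadditive function on the subfamilies of $\cS$. A pair $(p,\ell)$, with $p\in\cS$ and $\ell$ a positive integer, is \emph{$\mu$-heavy} if $\mu(B(p,7D\ell))\ge\ell$.

\begin{lemma}\label{lem:cover}
From a list of $\mu$-heavy pairs one can select, in polynomial time, pairs $(p_i,\ell_i)$ such that the families $B(p_i,7D\ell_i)$ are disjoint and $\bigcup_iB(p_i,15D\ell_i)$ contains $B(p,D)$ for every listed pair $(p,\ell)$. In particular, $\sum_i\ell_i\le\mu(\cS)$.
\end{lemma}

\begin{proof}
Scan the pairs by non-increasing $\ell$, and select a pair if its family is disjoint from those selected before. For every listed $(p,\ell)$, the family $B(p,7D\ell)$ meets a selected family with $\ell_i\ge\ell$. So $p$ is within distance $14D\ell_i$ of $p_i$.
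\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
Partition the plane into grid squares of side $30D\lambda$, and consider the squares that contain a center. For such a square $Q$, let $\hat Q$ be the family of disks in $Q$ and its eight neighbors. Call $Q$ \emph{hard} if $\opt(\hat Q)\ge\lambda$, and \emph{easy} otherwise. By Proposition~\ref{prop:source}(b), we can classify the squares and find the set $M_Q$ moved by a minimum solution of $\hat Q$ for each easy $Q$.

The squares split into nine classes such that the families $\hat Q$ within a class are disjoint. Thus we may reject unless $\sum_Q\min\{\lambda,\opt(\hat Q)\}\le9k$. Then there are at most $9k/\lambda$ hard squares, and the union $W$ of the sets $M_Q$ has size at most $9k$.

Let $X_0$ be the family of disks in easy squares. We claim that $X_0$ has a solution $M_0\subseteq W$. Each $\hat Q$ meets at most $25$ of the sets $M_{Q'}$, so it contains fewer than $25\lambda$ disks of $W$. Therefore a component of $W$ that meets $Q$ has fewer than $25\lambda$ disks, and all disks within distance $D$ of it lie in $\hat Q$. For each component of $W$ that meets an easy square, choose one such square $Q$ and place the disks of the component as $M_Q$ does. Now consider two linked disks of $X_0$. If one is in $W$, then both are placed as in the solution chosen for its component. If neither is in $W$, then they do not overlap, because $M_Q$ moves neither of them, where $Q$ is the square of the first. This proves the claim.

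Let $\mu(X)=|X\cap W|$. Let $P$ consist of the disks within distance $10Dk$ of a hard square and the disks that occur in $\mu$-heavy pairs. We show that $P$ is a core. Every overlapping pair meets a hard square or $W$, and $(p,1)$ is heavy for $p\in W$. Next let $M$ be a minimum solution of some $\cT\subseteq\cS$ with $|M|\le k$, and let $p\in M$ be farther than $10Dk$ from all hard squares. Let $M'$ be the restriction of $M_0$ to $X=\cT\cap X_0$, and let $C$ be the component of $p$ in $M\cup M'$. Since $|C|\le10k$, Lemma~\ref{lem:exchange} applies and gives $\ell:=|M'\cap C|\ge|M\cap C|\ge1$. Hence $|C|\le2\ell$ and $C\subseteq B(p,2D\ell)$. So $(p,\ell)$ is heavy and $p\in P$.

We output the disks within distance $D$ of $P$, which is correct by Lemma~\ref{lem:core}. By Lemma~\ref{lem:cover}, they lie in $9k/\lambda$ balls of radius $\Oh(Dk)$ together with balls of total radius $\Oh(Dk)$. By Observation~\ref{obs:area}, there are $\Oh(D^2k^3/\lambda)$ of them.

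Finally, let $\lambda=\lceil\log k/\log(D\log k)\rceil$. If $\lambda\ge2$, then $(D\lambda)^\lambda\le k^2$. If $\lambda=1$, classifying a square only requires a test for overlaps. In both cases the time is polynomial.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:turing}]
For all $p\in\cS$ and $\ell\in[k]$, query the instance $(B(p,7D\ell),\ell-1,d)$, which has $\Oh(D^2k^2)$ disks. The answers identify the $\opt$-heavy pairs with $\ell\le k$. We show that the disks occurring in these pairs form a core.

If $p$ overlaps another disk, then $(p,1)$ is heavy. Let $M$ be a minimum solution of $\cT\subseteq\cS$ with $|M|\le k$, and let $p\in M$. Take the largest integer $\ell$ with $|M\cap B(p,3D\ell)|\ge\ell$. Then $\ell\in[k]$ and $|M\cap B(p,6D\ell)|<2\ell$. Suppose that $(p,\ell)$ is not heavy. Then $X=\cT\cap B(p,7D\ell)$ has a solution $M'$ with $|M'|<\ell$. Let $C$ be the union of the components of $M\cup M'$ that meet $B(p,3D\ell)$. A path of links from $B(p,3D\ell)$ to the outside of $B(p,6D\ell)$ has more than $3\ell$ disks in the latter ball, while $M\cup M'$ has fewer than $3\ell$ disks there. So $C\subseteq B(p,6D\ell)$. Lemma~\ref{lem:exchange} gives $\ell\le|M\cap C|\le|M'|$, a contradiction.

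Apply Lemma~\ref{lem:cover}. If $\sum_i\ell_i\le k$, output $\bigcup_iB(p_i,15D\ell_i)$, which is equivalent to the input by Lemma~\ref{lem:core}. Otherwise, some of the selected pairs have $k<\sum\ell_i\le2k$. The union of their families is a no-instance by superadditivity, and we output it. In both cases Observation~\ref{obs:area} bounds the output by $\Oh(D^2k^2)$ disks.
\end{proof}

\section{Kernelization Lower Bound for \DD}\label{sec:lower}

We construct nearly $k$ distant \emph{clusters}. Each has a single overlap, located in a \emph{switch} that encodes a formula. If this formula is satisfiable, the overlap can be removed cheaply. Otherwise a disk must leave the switch and start a chain of displacements that ends in one of $\Theta(d^2)$ \emph{blocks}. Each block encodes the OR of nearly $k^2$ further formulas. If exactly one switch is unsatisfiable, then only the blocks of its cluster matter. A polynomial-time algorithm cannot tell which cluster this is, so it must retain information about all of them.

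Chains of displacements through a dense background were already used in~\cite{FGISZ}. Our budget suffices to repack large regions, so we need a background in which repacking provably gains no room.

\subsection{Perturbed Hexagonal Packings}

Let $N$ be a sufficiently large integer that bounds $d$, $k$, and all integer parameters of the construction. Let $e_1=(1,0)$, and let $e_2$ be a rational unit vector with $\Oh(\log N)$ bits such that
\[
\langle e_1,e_2\rangle=-\tfrac12+\theta,\qquad 0<\theta\le N^{-c_0}.
\]
A quantity is \emph{negligible} if its absolute value is at most $N^{\Oh(1)}\theta$. We write $\lesssim$, $\gtrsim$, and $\approx$ for relations that hold up to a negligible error. The hidden exponents are absolute constants, and the constant $c_0$ is chosen last. Thus negligible quantities are smaller than every margin of size $N^{-\Oh(1)}$ used below.

The \emph{site} $(x,y)\in\mathbb Z^2$ is the point $2xe_1+2ye_2$. The sites form a nearly hexagonal lattice $\Lambda$, and every point of the plane is within distance $1.2$ of a site. A \emph{field} assigns to each site two numbers $f,g$ of absolute value $N^{\Oh(1)}$. It places a disk at the site, displaced by the vector $u$ with $\langle u,e_1\rangle=\theta f$ and $\langle u,e_2\rangle=\theta g$.

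Only disks at neighboring sites can overlap. For an edge between neighboring sites, let $\Delta f,\Delta g$ be the increments along it, and put
\[
q=\Delta f^2+(1-2\theta)\Delta f\Delta g+\Delta g^2\ge0,\qquad \eta=\theta/(3+4\theta-4\theta^2).
\]
Expanding the squared distance shows that the two disks are disjoint if and only if
\begin{align}
\Delta f+\eta q&\ge0&&\text{for an edge }(x,y)\to(x+1,y),\label{eq:row}\\
\Delta g+\eta q&\ge0&&\text{for an edge }(x,y)\to(x,y+1),\label{eq:col}\\
2+\Delta f+\Delta g+\eta q&\ge0&&\text{for an edge }(x,y)\to(x+1,y+1).\label{eq:diag}
\end{align}

The next lemma is a quantitative version of the proof of Thue's theorem by Delaunay triangulations; see~\cite{CW}.

\begin{lemma}\label{lem:rigid}
Let a set $H$ of sites and a set $P$ of points lie in a ball of radius $\Oh(N)$. Suppose that, after $H$ is replaced by $P$ in $\Lambda$, all distances are $\gtrsim2$. Then $|P|\le|H|$. If $|P|=|H|$, then the points of $P$ are at negligible distance from distinct sites of $H$.
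\end{lemma}

\begin{proof}
After a linear map of distortion $1+\Oh(\theta)$, we may assume that $\Lambda$ is hexagonal with minimum distance $2$, and that all distances after the replacement are at least $2-\delta$ for a negligible $\delta\ge0$. Repeat the replacement periodically, with the copies far apart, using a sublattice of index $\nu=\Theta(N^2)$. One period has area $2\sqrt3\nu$ and contains $\nu-|H|+|P|$ points.

Let $a=2-1/(2\nu)$. Any set with this period and with distances at least $a$ extends to a maximal one, say with $\nu'$ points per period. A periodic Delaunay triangulation of the latter has $2\nu'$ triangles per period. Their sides are at least $a$ and, by maximality, their circumradii are less than $a$. So all angles exceed $30^\circ$, the largest angle of each triangle is in $[60^\circ,120^\circ)$, and each area is at least $\sqrt3a^2/4$. Thus $\nu'a^2\le4\nu$, which gives $\nu'\le\nu$. This proves $|P|\le|H|$.

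If $|P|=|H|$, our set is itself maximal. Its $2\nu$ triangles have area at least $\sqrt3(1-\delta)$ each, and hence at most $\sqrt3(1+2\nu\delta)$ each. If $\alpha$ is the largest angle of a triangle, it follows that the sides at $\alpha$ have length $\approx2$ and that $\sin\alpha\approx\sin60^\circ$. Every angle has sine at least $(2-\delta)/(2a)=1/2+\Omega(1/\nu)$, so $\alpha\le120^\circ-\Omega(1/\nu)$. Therefore $\alpha\approx60^\circ$, and the triangle is equilateral up to a negligible error.

Consequently, adjacent triangles $uvw$ and $vwz$ satisfy $z-v\approx w-u$ and $z-w\approx v-u$. Far from $H\cup P$, some triangle is a lattice triangle. Modulo the period, every triangle is reached from it in at most $2\nu$ steps. So every edge is negligibly close to a lattice vector, and every point is negligibly close to a site. By the distance condition, the sites close to points of $P$ are distinct and belong to $H$.
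\end{proof}

A \emph{lattice instance} with budget $k$ and $d\ge4$ has a disk, placed by a field, at every site of a region, except for some \emph{vacancies}. The vacancies are pairwise more than $6(k+1)$ apart. The instance may also have \emph{tokens}, which are second copies of some of its disks. The region contains everything within distance $5dk$ of an overlap. By Proposition~\ref{prop:source}(a), a minimum solution of size at most $k$ stays away from its boundary.

Fix such a solution. By exchanging identical disks, we may assume that it moves all tokens. A \emph{hole} is a vacancy or the site of a moved disk that is not a token. Form a graph on the holes and the new centers by joining those at distance at most $3$. Its components are the \emph{pockets}. The \emph{deficit} of a pocket is its number of holes minus its number of new centers. A pocket is \emph{balanced} if its deficit is zero.

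\begin{lemma}\label{lem:pocket}
The site nearest to a new center is a hole of the same pocket. The holes of a pocket are connected by steps of length less than $6$, and at most one of them is a vacancy. Every deficit is nonnegative. The new centers of a balanced pocket define field values on its holes which, with the original values elsewhere, satisfy \eqref{eq:row}--\eqref{eq:diag} on all edges incident with these holes.
\end{lemma}

\begin{proof}
The nearest site is within distance $1.2$, so it carries no unmoved disk. Replacing each new center by this site gives steps of length at most $5.4$. Two vacancies are too far apart to be joined through $k$ other holes. A new center is more than $3$ away from the holes of other pockets, and its distance from the sites of unmoved disks is $\gtrsim2$. Thus Lemma~\ref{lem:rigid} applies to each pocket. Finally, a neighbor of a hole either is a hole of the same pocket or carries an unmoved disk.
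\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:turing}]
Take the zero field, no vacancy, and one token at the origin. This is a no-instance, since the deficits would sum to $-1$. Now delete the disk at a site $v$ with $|v|\le k(d-3)$. The sites nearest to the points $iv/k$, $0\le i\le k$, contain a path from the origin to $v$ with at most $k$ steps of length at most $d$. Shifting disks along it gives a solution. So an equivalent subfamily must contain all of these $\Omega(d^2k^2)$ disks.
\end{proof}

\subsection{The Gadgets}

Fix an integer $K\le N$, which will be the budget of one cluster. A \emph{gadget} is a field on $\mathbb Z^2$, possibly with a vacancy at the origin. A \emph{repair} of a gadget $(f,g)$ is a field $(f',g')$ on all sites, including the origin, that satisfies \eqref{eq:row}--\eqref{eq:diag} and \emph{changes} at most $K$ of the occupied sites. We use three consequences of \eqref{eq:row} and \eqref{eq:col}, always for sites with coordinates $\Oh(K)$.

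\begin{enumerate}
\item[(F1)] Up to negligible errors, $f'$ is nondecreasing along rows and $g'$ is nondecreasing along columns. Among any $K+1$ occupied sites, one is unchanged. So if $\alpha\le f\le\beta$ on a row, then $\alpha\lesssim f'\lesssim\beta$ on that row. The same holds for $g$ on a column.
\item[(F2)] Suppose that $g\approx0$ on column $0$. Then $g'\approx0$ there, so $q\approx(\Delta f')^2$ on its edges. If $(0,y_1)$ and $(0,y_2)$ are occupied and unchanged and $y_1<y_2$, summing \eqref{eq:col} gives
\[
\sum_{y_1\le y<y_2}\bigl(f'(0,y+1)-f'(0,y)\bigr)^2\gtrsim\frac{g(0,y_1)-g(0,y_2)}{\eta}.
\]
\item[(F3)] An edge with $\Delta g=-\eta\beta$ satisfies \eqref{eq:col} if $\beta\ge0$ and $\Delta f^2$ exceeds $\beta$ by at least $N^{-\Oh(1)}$.
\end{enumerate}
Informally, a column with slightly too little room must zigzag, and it can do so only where the rows crossing it can slide.

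\medskip\noindent\textbf{Switch Gadget.}
This gadget realizes the classical encoding of number problems as nonconvex quadratic programs~\cite{Sahni}. An instance of \textsc{Partition} consists of positive integers $w_1,\dots,w_r$, and asks for signs with $\sum_j\pm w_j=0$. Put
\[
W=8r\sum_jw_j,\qquad a_j=\frac{w_j}{W},\qquad\sigma=\frac1{4r},\qquad\Gamma=2\sum_j(\sigma^2+a_j^2)-\frac1{W^2}.
\]
For $\xi\in\prod_j[-a_j,a_j]$ with $\sum_j\xi_j\le0$, let $z_j=\sigma+\xi_j$ and define a field $F_\xi$ as follows.
\begin{itemize}
\item On row $2j$, $j\in[r]$, the value $f$ is $\sigma-a_j$ for $x<0$, it is $z_j$ for $0\le x\le r+1$, and it is $\sigma+a_j$ for $x>r+1$. On all other rows $f=0$.
\item We set $g=0$ for $x\le0$ and $g=-2r$ for $x>r+1$. For $1\le x\le r+1$, we set $g=-2(x-1)+\sum_{j:\,2j<y}z_j$ if $y\le2r+1$, and $g=-2(x-1)+r\sigma$ otherwise.
\end{itemize}
Here $f$ is nondecreasing along rows and $g$ along columns. A diagonal edge starting in a column $x\in[r]$ has $2+\Delta f+\Delta g\ge0$, because the drop of $f$ by $z_j$ after row $2j$ is matched by a rise of $g$. All other diagonal edges have $|\Delta f|+|\Delta g|\le1$. So $F_\xi$ is a packing.

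The \emph{switch} is the field $F_{(-a_1,\dots,-a_r)}$, modified by setting $g(0,y)=-\eta\Gamma$ for all $y\ge1$. Its only overlap is between $(0,0)$ and $(0,1)$. Let $c_{\max}=(r+2)(2r+1)$, and assume $c_{\max}\le K$.

\begin{lemma}\label{lem:switch}
If the \textsc{Partition} instance is positive, the switch has a repair that changes at most $c_{\max}$ sites. Otherwise it has no repair.
\end{lemma}

\begin{proof}
Suppose that $\xi_j=\pm a_j$ and $\sum_j\xi_j=0$. Then $2\sum_jz_j^2=\Gamma+W^{-2}$. Take $F_\xi$, and let $g$ drop along column $0$ by $\eta(z_j^2-1/(2rW^2))$ on each of the two edges at $(0,2j)$. The total drop is $\eta\Gamma$. By (F3) this is a repair, and it changes only sites in $[0,r+1]\times[1,2r+1]$.

Conversely, take a repair and let $z_j=f'(0,2j)$ and $\xi_j=z_j-\sigma$. By (F1), $|\xi_j|\lesssim a_j$, and $f'\approx0$ outside the rows $2,4,\dots,2r$. By \eqref{eq:diag} and (F1),
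\[
g'(j+1,2j+2)\gtrsim g'(j+1,2j+1)\gtrsim g'(j,2j)-2+z_j\qquad(j\in[r]).
\]
Since $g'(1,2)\gtrsim0$ and $g'(r+1,2r+2)\lesssim-2r+r\sigma$, we get $\sum_j\xi_j\lesssim0$. Next, (F2) gives $2\sum_jz_j^2\gtrsim\Gamma$, and hence
\[
2\sigma\Bigl|\sum_j\xi_j\Bigr|+\sum_j(a_j^2-\xi_j^2)\lesssim\frac1{2W^2}.
\]
Both $2\sigma$ and $a_j$ are at least $1/W$. Thus $|\sum_j\xi_j|+\sum_j(a_j-|\xi_j|)\lesssim1/(2W)$. Giving $w_j$ the sign of $\xi_j$, we obtain $|\sum_j\pm w_j|\lesssim1/2$, so this integer is zero.
\end{proof}

\noindent\textbf{Block Gadget.}
Let $G$ be a bipartite graph with $n$ vertices on each side and vertex weights in $\{0,1\}$, and let $t\le n$. A \emph{selection} consists of $t$ vertices from each side. Its \emph{value} is its total weight plus the number of non-edges between its two sides. Let $\val(G)$ be the minimum value of a selection. Denote the weights of the left vertices by $\omega_i$ and those of the right vertices by $\omega'_j$. Let $\chi_{ij}=0$ if $i$ and $j$ are adjacent, and $\chi_{ij}=1$ otherwise. Put
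\[
\zeta=\frac1{10n},\quad a=1+n\zeta=1.1,\quad\Gamma'=2ta^2-\frac\zeta4,\quad L=t(4n+t+4),\quad E=L+2n+1.
\]
Let $x_i=y_i=L+2i$ for $i\in[n]$, and $x_{n+1}=y_{n+1}=\infty$. The \emph{block} has an integer parameter $T\in[E,K]$ and a vacancy at the origin. Its field is zero except for the following values.
\begin{itemize}
\item On row $0$, $f=-4n\eta$ for $0<x\le T$, and $f=-\eta\Gamma'$ for $x>T$. On column $0$, $g$ is defined in the same way.
\item On row $y_j$, $f=a$ for $x>E+\omega'_j$. On column $x_i$, $g=a$ for $y>E+\omega_i$.
\item On row $y_j+1$, $f=\zeta(n+i-j-\chi_{ij})$ for $x_i<x\le x_{i+1}$. On column $x_i+1$, $g=\zeta(n+j-i)$ for $y_j<y\le y_{j+1}$. These values lie in $[0,0.2]$.
\end{itemize}
On edges between occupied sites, $f$ does not decrease along rows and $g$ does not decrease along columns. Also $0\lesssim f+g\le1.3$ everywhere. So the block has no overlap. The graph is recorded in the identity
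\begin{equation}\label{eq:data}
(f+g)(x_i+1,y_j+1)=2a-2-\zeta\chi_{ij}.
\end{equation}
The \emph{base cost} of the block is $b=2T+2tE-t^2$.

\begin{lemma}\label{lem:block}
If some selection is a biclique of weight $v\le K-b$, then the block has a repair that changes $b+v$ sites. Every repair changes at least $b+\val(G)$ sites in the quadrant $x,y\ge0$.
\end{lemma}

\begin{proof}
Given the biclique, fill the origin with $f=g=0$. For each selected $j$, set $f=a$ on the sites $0\le x\le E+\omega'_j$ of row $y_j$. Along column $0$, let $g$ fall from $0$ to $-\eta\Gamma'$ in $2t$ equal steps, on the edges incident with the selected rows. Treat the selected columns and row $0$ symmetrically. By (F3), conditions \eqref{eq:row} and \eqref{eq:col} hold. We still have $0\lesssim f+g\le1.3$, except at the $t^2$ selected sites $(x_i,y_j)$, where $f+g=2a$. There \eqref{eq:diag} holds by \eqref{eq:data}. Exactly $b+v$ occupied sites have changed.

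Now take any repair. By (F1), $0\lesssim f'(0,y)\lesssim a$ on the $2n$ rows $L+2\le y\le E$, and $f'(0,y)\approx0$ on all other rows. The sum in (F2) is therefore $\lesssim(2n+1)a^2\le3.63n$. Since some site of column $0$ below the origin is unchanged, all of $(0,1),\dots,(0,T)$ must be changed. The same holds on row $0$. Applying (F2) with an unchanged site above $(0,T)$, and using $(\alpha-\beta)^2\le\alpha^2+\beta^2$ for $\alpha,\beta\ge0$, we get
\begin{equation}\label{eq:push}
\sum_{y=L+2}^{E}f'(0,y)^2\gtrsim ta^2-\zeta/8.
\end{equation}

Call one of these $2n$ rows \emph{pushed} if all its sites with $1\le x\le L$ are changed. A row that is not pushed has $f'(0,y)\approx0$ by (F1). So at least $t$ rows are pushed, and symmetrically at least $t$ columns. If more than $2t$ lines are pushed, then the quadrant has at least $2T+(2t+1)L\ge b+2t+t^2\ge b+\val(G)$ changed sites.

Otherwise exactly $t$ rows are pushed, and \eqref{eq:push} gives $f'(0,y)\gtrsim a-\zeta/8$ on each of them. Each is therefore a row $y_j$, and by (F1) all its sites with $1\le x\le E+\omega'_j$ are changed. The same holds for the columns, so the pushed lines define a selection. For a selected pair $i,j$, condition \eqref{eq:diag} gives $(f'+g')(x_i+1,y_j+1)\gtrsim2a-2-\zeta/4$. If $\chi_{ij}=1$, this site is changed by \eqref{eq:data}. In total we have found $b$ changed sites plus the value of the selection.
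\end{proof}

We now pack many instances into one graph, using the table layout of Dell and Marx~\cite{DM}.

\begin{lemma}\label{lem:table}
Let $h<t_0\le n_0$, and let $G_{\alpha\beta}$, for $\alpha,\beta\in\{0,1\}^h$, be bipartite graphs with $n_0$ vertices on each side. Put $\rho=2t_0+1$, $n=\rho(2^hn_0+2h)$, $t=\rho(h+t_0)$, and $v=2t_0\rho$. One can construct in polynomial time a weighted graph $G$ with $n$ vertices on each side and the following properties. If some $G_{\alpha\beta}$ contains $K_{t_0,t_0}$, then some selection in $G$ is a biclique of weight $v$. Otherwise $\val(G)\ge v+\rho$.
\end{lemma}

\begin{proof}
On each side, create a group of $n_0$ vertices of weight $1$ for every $\alpha\in\{0,1\}^h$. Put $G_{\alpha\beta}$ between the left group $\alpha$ and the right group $\beta$. Add to each side \emph{address vertices} $(i,e)\in[h]\times\{0,1\}$ of weight $0$. Join $(i,e)$ to all address vertices of the other side, and to all groups $\alpha$ of the other side with $\alpha_i=e$.

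Consider a biclique with $h+t_0>2h$ vertices on each side. Each side contains a group vertex, so each side has at most $h$ address vertices. Thus the weight is at least $2t_0$, and equality forces each side to use a single group. Hence such a biclique of weight $2t_0$ exists if and only if some $G_{\alpha\beta}$ contains $K_{t_0,t_0}$.

To obtain $G$, replace every vertex by $\rho$ twins. When one side of a selection is fixed, the value is affine in the numbers of vertices taken from the twin classes of the other side. These numbers lie in $[0,\rho]$ and their sum is a multiple of $\rho$. So some optimal selection consists of whole classes. If no $G_{\alpha\beta}$ contains $K_{t_0,t_0}$, that selection has weight at least $v+\rho$ or has at least $\rho^2=v+\rho$ non-edges.
\end{proof}

\subsection{Clusters}

Let $s$ be large and let $1\le h\le s$. A \emph{formula} is a string of $s$ bits, and malformed strings count as unsatisfiable. Both \textsc{Partition} and \textsc{Balanced Biclique} are NP-hard~\cite{GJ}. So a formula can be translated into a switch, and also into a graph as in Lemma~\ref{lem:table}. By adding universal and isolated vertices, we may assume that $n_0\ge t_0>s$ are polynomially bounded and depend only on $s$. From now on, $r$ and $c_{\max}$ denote the maxima over all formulas. There is an absolute constant $c_1$ such that $K=2^hs^{c_1}$ satisfies
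\[
(2t+2)E+v\le K/4\qquad\text{and}\qquad2^hc_{\max}\le K/4.
\]

\noindent\textbf{Measuring Distances.}
Let $d\ge d_0$ be odd. Let $\|\cdot\|$ be the norm whose unit ball is the convex hull of the lattice vectors of length at most $d$. Then $|u|/d\le\|u\|\le|u|/(d-3)$. A lattice vector of length $\Oh(d)$ has squared length negligibly close to a multiple of $4$, whereas $d^2$ is odd. So a move between points negligibly close to sites $p$ and $p'$ is allowed if and only if $\|p-p'\|\le1$.

\medskip\noindent\textbf{Arranging the Gadgets.}
Let $Z=20K+1$. A \emph{cluster} consists of the $Z\times Z$ \emph{tiles} of sites centered at $(Zi,Zj)$ for $|i|,|j|\le d$. The central tile carries a switch. A tile carries a block if its center $p$ satisfies $0<|p|\le dK/10$ and makes an angle of at most $15^\circ$ with $e_1+e_2$. Each gadget has its origin at the center of its tile. All other tiles carry the zero field. Finally, on tile $(i,j)$ we add $(8r+8)i$ to $f$ and $(8r+8)j$ to $g$.

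All gadget values have absolute value at most $2r+2$, so \eqref{eq:row}--\eqref{eq:diag} hold on edges between tiles. Thus the cluster is a lattice instance with budget $K$, whose only overlap is in the switch. It has $V=\Theta(d^2)$ blocks. Each block encodes $4^h$ formulas by Lemma~\ref{lem:table}. For the block centered at $p$, choose $T$ so that
\begin{equation}\label{eq:equal}
K-7\le\|p\|+b+v\le K-5.
\end{equation}
This is possible because $\|p\|\le K/9$, and it implies $b>K/2$. We also have
\begin{equation}\label{eq:away}
\|p+u\|\ge\|p\|\quad\text{for every $u$ in the cone spanned by $e_1$ and $e_2$.}
\end{equation}
Indeed, for $u\ne0$ the angle between $p$ and $u$ is at most $75^\circ$. So some $\alpha>0$ has $|p-\alpha u|\le|p|\sin75^\circ$. For large $d_0$ this gives $\|p-\alpha u\|\le\|p\|$, and \eqref{eq:away} follows by convexity.

\begin{lemma}\label{lem:cluster}
Let $X$ be a cluster.
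\begin{enumerate}
\item[(a)] If some block formula is satisfiable, then $\opt(X)\le K$.
\item[(b)] If the switch formula is satisfiable, then $\opt(X)\le c_{\max}$, and $\opt(X)$ does not depend on the block formulas.
\item[(c)] If all formulas of $X$ are unsatisfiable, then $\opt(X)>K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $p$ be the center of a block with a satisfiable formula. Write $p=\alpha u+\alpha'u'$, where $u,u'$ are adjacent vertices of the unit ball, $\alpha,\alpha'\ge0$, and $\alpha+\alpha'=\|p\|$. From the origin, take $\lfloor\alpha\rfloor$ steps $u$ and then $\lfloor\alpha'\rfloor$ steps $u'$. This walk ends within distance $2d$ of $p$.

The walk follows two segments of length $\Oh(dK)$. So $\Oh(dK(d+Z)/Z^2)=\Oh(d+d^2/K)$ vacancies are within distance $d$ of it, and each of them is that close to $\Oh(1)$ of its sites. There are $\Omega(d^2)$ lattice vectors of length at most $d$. For large $d_0$ and $s$, translating by one of them makes the walk avoid all vacancies. Add one step at the beginning and four at the end, and erase loops. This gives a path from the origin to $p$ with at most $\|p\|+5$ allowed steps, in which only $p$ is vacant.

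Now vacate the origin and repair the block by Lemma~\ref{lem:block}. The result is a packing. To reach it, move each disk of the path to the final position at the next site, and adjust the other changed disks in place. By \eqref{eq:equal}, at most $K$ disks move.

\smallskip
For (b) and (c), consider a minimum solution of size at most $K$. The \emph{root pocket} of a block is the pocket of its vacancy. The root pocket of the switch is the pocket containing $(0,0)$ or $(0,1)$; at least one of these sites is a hole. By Lemma~\ref{lem:pocket}, a root pocket lies within distance $7K$ of the center of its tile, and so well inside the tile. If it is balanced, it yields a repair of the gadget in which all changed sites are holes of the pocket. The deficits of all pockets sum to $V$.

\smallskip
(b) Lemma~\ref{lem:switch} gives $\opt(X)\le c_{\max}<K/2$. By Lemma~\ref{lem:block}, no root pocket of a block is balanced. These pockets account for the whole deficit, so the root pocket of the switch is balanced. Its repair alone is a solution of size at most $\opt(X)$, and this solution is valid for every choice of the block formulas. As this holds for each choice, all choices have the same optimum.

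\smallskip
(c) Suppose that the solution exists. By Lemma~\ref{lem:switch}, the root pocket of the switch has positive deficit. Since $b>K/2$, at most one block has a balanced root pocket. It follows that exactly one block does, that all other root pockets have deficit $1$, and that all remaining pockets are balanced. Let $p$ be the center of this block.

View each move as an arc between pockets. The out-degree minus the in-degree of a pocket equals its deficit minus its number of vacancies. This is $1$ at the switch, $-1$ at $p$, and $0$ elsewhere. So there is a directed path of distinct pockets $\Pi_0,\dots,\Pi_\ell$ from the switch to $p$. Let $m_i$ be the number of moved disks that start in $\Pi_i$. Let the arc from $\Pi_i$ to $\Pi_{i+1}$ start at the site $u'_i$, and let $u_{i+1}$ be the site nearest to its end. Let $u_0\in\{(0,0),(0,1)\}$ be a hole.

Let $i<\ell$. By Lemma~\ref{lem:pocket}, $|u'_i-u_i|\le6(m_i-1)$, with an additional term $6$ if $\Pi_i$ contains a vacancy. Moreover, $\|u_{i+1}-u'_i\|$ is at most $1$ if $\Pi_{i+1}$ is balanced, and at most $1+\Oh(1/d)$ otherwise. Hence $\|u_{i+1}-u_i\|\le m_i$, with an additional term $\Oh(1/d)$ if $\Pi_i$ or $\Pi_{i+1}$ is a root pocket. The polygonal line $u_0u'_0u_1\dots u_\ell$ has length $\Oh(dK)$, and root pockets are more than $K$ apart. So the path visits $\Oh(d)$ root pockets, and
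\[
\|u_\ell\|\le m_0+\dots+m_{\ell-1}+\Oh(1).
\]

Suppose that $m'$ holes of $\Pi_\ell$ lie outside the quadrant $x,y\ge0$ of the block. Then $u_\ell$ is within distance $6m'$ of this quadrant, so $\|p\|\le\|u_\ell\|+m'$ by \eqref{eq:away}. Lemmas~\ref{lem:block} and~\ref{lem:table} give $m_\ell\ge b+v+\rho+m'$. By \eqref{eq:equal}, the number of moves is at least
\[
\|p\|+b+v+\rho-\Oh(1)\ge K+\rho-\Oh(1).
\]
Since $\rho>s$, this exceeds $K$, a contradiction.
\end{proof}

\subsection{The Composition}

Let $k=2K$, $d=d(k)$, $m=2^h$, and $J=4^hV$. Let $U$ be the set of unsatisfiable formulas. By Lemma~\ref{lem:cluster}(b), the satisfiable formulas split into classes $Y_c$, $c\in[c_{\max}]$, where $c$ is the optimum of a cluster with this formula in its switch.

Fix $c$. Given formulas $\phi=(\phi_i)_{i\in[m]}$ and $\psi=(\psi_{ij})_{i\in[m],j\in[J]}$, construct $m$ clusters, where cluster $i$ has $\phi_i$ in its switch and the formulas $\psi_{ij}$ in its blocks. Add $K-(m-1)c$ pairs of coinciding disks. Place all these parts more than $2d+2$ apart, so that their optima add up. Call the resulting instance, with budget $k$, $I_c(\phi,\psi)$. Lemma~\ref{lem:cluster} gives the following property.
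\begin{quote}
$(\ast)$ If $\phi_i\in U$ and $\phi_{i'}\in Y_c$ for all $i'\ne i$, then $I_c(\phi,\psi)$ is a yes-instance if and only if $\psi_{ij}$ is satisfiable for some $j$.
\end{quote}

This is neither an OR-composition nor an AND-composition of the $mJ$ formulas. We adapt the method of Drucker~\cite{Drucker}; see also~\cite{Dell}. Liu and Vaikuntanathan~\cite{LV} use a related information-theoretic test to detect the hidden index in private information retrieval.

\begin{lemma}\label{lem:select}
Suppose that a compression maps all instances $I_c(\phi,\psi)$ to strings of a common length $\ell\le mJ/100$. Then a nondeterministic circuit of size $k^{\Oh(1)}$ accepts all of $U$ and rejects all of $Y_c$.
\end{lemma}

\begin{proof}
Assume $Y_c\ne\emptyset$. For uniform $z\in\{0,1\}^{m\times J}$, replace every $\psi_{ij}$ with $z_{ij}=0$ by a fixed unsatisfiable formula, construct the instance, and compress it. Let $\delta_{ij}(\phi,\psi)$ be the statistical distance between the outputs given $z_{ij}=0$ and given $z_{ij}=1$. Both distributions are sampled by circuits of size $k^{\Oh(1)}$. By Proposition~\ref{prop:noise}, the average of $\delta_{ij}$ is at most $1/8$. So for all $\phi,\psi$, at most a quarter of the pairs $(i,j)$ have $\delta_{ij}>1/2$.

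Let $\mu_U$ and $\mu_Y$ be arbitrary distributions on $U$ and $Y_c$. We first find a nondeterministic circuit of size $k^{\Oh(1)}$ whose acceptance probability under $\mu_U$ exceeds that under $\mu_Y$ by at least $1/4$. Independently draw $(i,j)$ uniformly, the entries of $\phi$ from $\mu_Y$, and the entries of $\psi$ and one more formula $u$ from $\mu_U$. Let $\phi^u$ be $\phi$ with $\phi_i$ replaced by $u$.

\emph{Case 1: $\Pr[\delta_{ij}(\phi^u,\psi)<1]\ge1/2$.} Fix all choices except $\psi_{ij}$ so that this inequality is preserved. The circuit substitutes its input for $\psi_{ij}$ and guesses two vectors $z$, differing at $(i,j)$, that give the same output. It accepts with probability at least $1/2$ under $\mu_U$. By $(\ast)$, it accepts no satisfiable formula.

\emph{Case 2: $\Pr[\delta_{ij}(\phi^u,\psi)=1]>1/2$.} Then
\[
\Pr[\delta_{ij}(\phi^u,\psi)=1]-\Pr[\delta_{ij}(\phi,\psi)>1/2]\ge1/4.
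\]
Fix all choices except $u$ and $\phi_i$ so that this inequality is preserved. The circuit substitutes its input for $\phi_i$ and applies Proposition~\ref{prop:sd}. It has the required advantage.

By the minimax theorem, there is a distribution on such circuits under which every formula of $U$ is accepted with probability at least $1/4$ higher than every formula of $Y_c$. By Hoeffding's inequality, some sample of $\Oh(s)$ circuits approximates all $2^s$ acceptance probabilities within $1/10$. A threshold on the number of accepting circuits now separates $U$ from $Y_c$. A threshold is monotone, so the result is again a nondeterministic circuit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We have $mJ=\Theta(d^28^h)=\Theta(d^2k^3/s^{3c_1})$. All coordinates are rational, with $\Oh(\log N)=s^{\Oh(1)}$ bits, where the exponent does not depend on $h\le s$. Suppose that a compression outputs $o(mJ)$ bits. After padding the outputs, Lemma~\ref{lem:select} applies to every $c$. The conjunction of the $c_{\max}$ resulting circuits has size $k^{\Oh(1)}$ and recognizes $U$.

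For (a), take $h=\lceil c_2\log s\rceil$, where the constant $c_2$ is large in terms of $\epsilon$. Then $d^2k^{3-\epsilon}=o(mJ)$, the coordinates have at most $k^\epsilon$ bits, and $k=s^{\Oh(1)}$. So the compression implies $\mathrm{coNP}\subseteq\mathrm{NP/poly}$. The claim about subfamilies follows by applying this with $\epsilon/2$.

For (b), we may assume $\gamma\le1$. Take $h=\lceil s^\gamma\rceil$. Then $s\le(\log k)^{1/\gamma}$. For large $C$, an output of $\Oh(d^2k^3/\log^Ck)$ bits or input disks takes $o(mJ)$ bits. The resulting circuits have size $2^{\Oh(s^\gamma)}$, contrary to the assumption.
\end{proof}

\section{\DD Parameterized by $k$}\label{sec:w1}

We reduce from \textsc{Grid Tiling with $\le$}, which is W[1]-hard parameterized by $\kappa$~\cite{MS,Book}. The input consists of sets $S_{ij}\subseteq[n]^2$ for $i,j\in[\kappa]$. The task is to choose $(a_{ij},b_{ij})\in S_{ij}$ with $a_{ij}\le a_{i+1,j}$ and $b_{ij}\le b_{i,j+1}$ whenever both sides are defined.

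As in the rectilinear reduction of~\cite{FGISZ}, disks travel through gadgets that take in one disk more than they release. Since moves may now have any direction, the distance bound alone has to enforce the inequalities. We let the two families of tracks cross at $45^\circ$. This leaves room near each cell for a token that can reach no other cell.

\begin{proof}[Proof of Theorem~\ref{thm:w1}]
\textbf{Tracks.} For each $j\in[\kappa]$, create a horizontal \emph{track} with \emph{nodes} $[x,6j]$ and a vertical track with nodes $[6j,x]$, where $5\le x\le6\kappa+1$. The first node of a track is its \emph{start}, the last is its \emph{end}, and the others are \emph{cells}. The cells $[6i,6j]$ are \emph{crossings}. The \emph{level} of $[x,y]$ is $x+y$. Let $\nu=\Oh(\kappa^2)$ be the number of cells, and put
\[
k=(\nu+2\kappa)+(\nu+\kappa^2),\qquad Z=20k,\qquad R=10^4n^2Z^2,\qquad d=R+Z/2.
\]
Let $u=(1,0)$ and $u'=(1,1)/\sqrt2$ in Cartesian coordinates. Place the node $[x,y]$ at $R(xu+yu')$. Two nodes that differ by $[x,y]$ have distance $R\sqrt{x^2+y^2+\sqrt2xy}$. Hence nodes on different levels are at distance at least $1.4R$, unless they are consecutive on a track.

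Every cell has a \emph{private point} at distance $0.99R$ from it and at least $1.1R$ from all other nodes. For a crossing, go in the direction $u-u'$. This makes an angle of $67.5^\circ$ with both tracks, and $0.99^2+1-1.98\cos67.5^\circ>1.1^2$. For another cell $[x,6j]$, go straight down if $x\bmod6\in\{1,2,3\}$, and straight up otherwise. The point obtained is at least $1.4R$ from the other nodes of its track and from the lines of all other tracks. Vertical tracks are symmetric.

\medskip\noindent\textbf{Stations.} For $0\le a,b\le n$, the \emph{position} $(a,b)$ of a node is a site within distance $2$ of the node translated by $o$, where $\langle o,u\rangle=-aZ$ and $\langle o,u'\rangle=-bZ$. Note that $|o|\le3nZ<0.001R$. The distance from position $(a,b)$ of a node to position $(a',b')$ of its horizontal successor is within $5$ of $R+(a-a')Z$. For a vertical successor, the same holds with $b-b'$.

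We construct a lattice instance, starting from the zero field.
\begin{itemize}
\item Put a token at position $(0,0)$ of each start, and a \emph{private token} at a site within distance $2$ of each private point.
\item Put a vacancy at position $(n,n)$ of each end.
\item Put vacancies, called \emph{stations}, at the positions $(a,b)\in S_{ij}$ of each crossing $[6i,6j]$, and at the positions $(a,a)$, $a\in[n]$, of every other cell.
\item For a station at the site $(x,y)$, set $f(x+1,y)=-1/2$. If it belongs to a crossing, also set $g(x,y+1)=-1/2$. These one or two disks are its \emph{blockers}.
\end{itemize}
By \eqref{eq:row}--\eqref{eq:diag}, all overlaps involve tokens. The construction takes polynomial time.

\medskip\noindent\textbf{Yes-Instances.} Given a tiling, choose its stations at the crossings. At every other cell, choose the station that repeats the relevant coordinate of the preceding crossing. Move each private token to the chosen station of its cell. Along each track, move the start token to the site of a blocker in the first cell, that blocker to the site of a blocker in the next cell, and so on up to the vacancy at the end. The two tracks through a crossing use different blockers. Placing all moved disks exactly on sites gives a packing, using $k$ moves of length at most $d$.

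\medskip\noindent\textbf{Recovering a Tiling.} Take a minimum solution of size at most $k$ that moves all $\nu+2\kappa$ tokens. Call a vacancy and its pocket \emph{used} if the pocket is balanced. The \emph{intake} of a pocket is its number of new centers minus its number of holes that are not vacancies. By Lemma~\ref{lem:pocket}, used pockets have intake $1$ and all others have intake at most $0$. The intakes sum to $\nu+2\kappa$, so at least $\nu$ stations are used. A used pocket lies within distance $6k+2$ of its vacancy.

By \eqref{eq:row}, a row neighbor of every used station is moved. At a crossing, a column neighbor is moved as well, by \eqref{eq:col}. \emph{Mark} these one or two disks. Call a moved disk \emph{extra} if it is neither marked nor a token, and let $e$ be the number of extra disks. Call a cell \emph{empty} if it has no used station, and let $e'$ be the number of empty crossings. Counting the moved disks other than tokens gives
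\[
\nu+\kappa^2\ge\nu+(\kappa^2-e')+e,
\]
so $e\le e'$. On the other hand, the private token of an empty cell lands in a pocket that is not used. Such a pocket releases at least as many disks as it receives, and all of them are extra. So $e$ is at least the number of empty cells, which is at least $e'$.

All these inequalities are therefore tight. Exactly $\nu$ stations and all end vacancies are used. Only crossings can be empty, and no crossing has two used stations. The extra disks correspond bijectively to the empty crossings, each starting in the pocket where the corresponding private token lands. An extra disk thus ends within distance $3.1R$ of its crossing. Since the level grows by at most $1.1$ per distance $R$, it cannot reach a used pocket four or more levels higher.

Let $\tau_\ell$ be the number of tracks with nodes on both levels $\ell$ and $\ell+1$. Suppose that no cell above level $\ell$ is empty. The total intake of the used pockets above level $\ell$ is at least the number of cells and ends above that level. The nodes above that level have one token for each cell and each start. So at least $\tau_\ell$ further disks enter these pockets from outside. Each is an extra disk, or a start token or marked disk on level $\ell$.

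Suppose that $e'>0$, and let $\ell$ be the highest level of an empty crossing. Since $6$ divides $\ell$, the nodes on this level are exactly $\tau_\ell/2$ crossings. Each supplies at most two of the required disks, and an empty one supplies at most one. The extra disks of lower crossings are too far away. This is a contradiction. Hence $e=e'=0$, and every cell has exactly one used station.

Now level $\ell$ has exactly $\tau_\ell$ start tokens and marked disks, so all of them move to the next node on a track. Of two consecutive nodes, at least one is not a crossing. If it is the earlier node, its start token or marked disk goes to its only successor. If it is the later node, it receives a disk other than a private token, which must come from its only predecessor. So a disk moves between any two consecutive cells. For horizontally consecutive cells with used stations $(a,b)$ and $(a',b')$, this gives
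\[
R+(a-a')Z-5-2-(6k+2)\lesssim R+Z/2,
\]
and thus $a\le a'$. In the same way, $b\le b'$ along vertical tracks. The used stations of the crossings form a tiling.
\end{proof}

\section{Conclusion and Open Problems}\label{sec:concl}

Every instance of \DD has an equivalent subfamily of $\Oh((d+1)^2k^2)$ disks, and a Turing kernel finds it. In polynomial time, the bound of~\cite{FGISZ} can be improved by a nearly logarithmic factor for small $d$, but both of its exponents are optimal unless $\mathrm{coNP}\subseteq\mathrm{NP/poly}$. For the parameter $k$ alone, there is no kernel of any size unless $\mathrm{FPT}=\mathrm{W[1]}$.

Three questions remain. First, we do not know the exact power of $\log k$ that can be saved. Second, Theorem~\ref{thm:lower} assumes $d\ge d_0$, and smaller kernels might exist for, say, $d=1$. Third, like the main theorem of~\cite{FGISZ}, our upper bounds count disks and leave their coordinates unchanged. We do not know whether arbitrary rational coordinates can be shortened to $(k+d)^{\Oh(1)}$ bits. Conversely, Theorem~\ref{thm:lower} does not exclude an algorithm that outputs fewer disks with new and much longer coordinates.

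\end{document}
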